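# Order statistics of the entire eigenbasis of a generalized Wigner matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Bucht and Schnelli proved a comparison theorem for the order statistics of the entries of the first $N^{\epsilon/10}$ eigenvectors of a real generalized Wigner matrix, with an unspecified small $\epsilon$. We prove it for all $N$ eigenvectors simultaneously, with an explicit polynomial rate. In particular, the largest entry of the whole eigenbasis obeys the Gumbel law. For real matrices this was known only when four moments match the GOE.

## 1. Results

A *generalized Wigner matrix* is a real symmetric $N\times N$ matrix $H$ whose entries $h_{ab}$, $a\le b$, are independent and centered, with variances $S_{ab}$, and satisfy
$$\sum_aS_{ab}=1,\qquad NS_{ab}\ge c_0>0,\qquad \mathbb E|\sqrt Nh_{ab}|^p\le C_p\quad(p\ge2).$$
Let $\Lambda=(\lambda_1\le\dots\le\lambda_N)$ be its spectrum and $u_1,\dots,u_N$ any corresponding orthonormal eigenbasis. Fix a deterministic orthonormal basis $q_1,\dots,q_N$ and put $X_{ki}=\sqrt N\langle u_k,q_i\rangle$. Let $Z_{ki}$ be independent standard Gaussians. For a deterministic nonempty set $J\subset[N]^3$ define
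$$Y_J=(X_{ki}X_{kj})_{(k,i,j)\in J},\qquad \Gamma_J=(Z_{ki}Z_{kj})_{(k,i,j)\in J}.$$
We write $y^\downarrow$ for the decreasing rearrangement of a vector $y$, and set
$$\|F\|_m=\sup_y\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}F(y)|.$$
For $B\ge1$, a $C^5$ function $F$ is *$B$-smooth* if $|F|\le1$ and $\|F\|_m\le B^m$ for $1\le m\le5$.

### Previous results

Jiang [J] proved the Gumbel law for the largest entry of a Haar orthogonal matrix, which is the GOE case. The best universality results are the following.

* Bao, Bucht and Schnelli [BBS, Theorem 1.9] compare $\mathbb EF(Y_J^\downarrow)$ with its GOE value when $J$ involves only indices $k\le N^{\epsilon/10}$. They allow $B=O(N^{\epsilon/4})$ and obtain the error $N^{-\epsilon/2}$, for $\epsilon$ below a non-explicit threshold. For these edge eigenvectors they deduce Gumbel and Poisson limits, and Gaussian fluctuations at diverging ranks up to $N^{\epsilon/2}$.
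* Osman [O] treats Wigner matrices with equal variances in the standard basis. He proves the Gumbel law for the eigenvector closest to a given energy, and for the whole eigenbasis of a complex matrix. For the whole eigenbasis of a real matrix he needs four moments to match the GOE.
* Benigni and Lopatto [BL2] prove Gumbel and Poisson limits for one eigenvector of arbitrary index, in the standard basis, for generalized Wigner matrices with subexponential entries. They note that the existing comparison method is limited to few eigenvectors, because it needs a union bound over level repulsion estimates.

### New results

**Theorem 1.** There is $N_0$, depending only on $c_0$ and $(C_p)$, such that for $N\ge N_0$, every orthonormal basis $(q_i)$, every $J\subset[N]^3$ and every $B$-smooth $F:\mathbb R^{|J|}\to\mathbb R$,
$$\big|\mathbb EF(Y_J^\downarrow)-\mathbb EF(\Gamma_J^\downarrow)\big|\le B\,N^{-1/220}.$$

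A multiple of the GOE is a generalized Wigner matrix. Hence [BBS, Theorem 1.9] holds with no restriction on the eigenvector indices, and for every $\epsilon<1/165$.

**Corollary 2.** Let $\mathcal J\subset[N]^2$ be deterministic and nonempty, and let $d=|\mathcal J|$. Let $x_1\ge\dots\ge x_d$ be the numbers $X_{ki}^2$, $(k,i)\in\mathcal J$. Let $z_1\ge\dots\ge z_d$ be the order statistics of $d$ independent $\chi_1^2$ variables.

(a) For $N\ge N_0$ there is a coupling with
$$\mathbb P\Big(\max_{1\le r\le d}|x_r-z_r|>N^{-1/900}\Big)\le N^{-1/900}.$$

(b) Let $d\to\infty$ and $b_d=2\log d-\log\log d-\log\pi$. Then $\sum_r\delta_{(x_r-b_d)/2}$ converges to the Poisson process of intensity $e^{-x}dx$, and $(x_1-b_d)/2$ converges to the Gumbel law. In particular,
$$\mathbb P\Big(N\max_{k,i}\langle u_k,q_i\rangle^2\le4\log N-\log\log N-\log2\pi+2x\Big)\longrightarrow e^{-e^{-x}}.$$

(c) Define $\theta_r\ge0$ by $\mathbb P(\chi_1^2>\theta_r)=r/d$. If $r\to\infty$, $r/d\to0$ and $r=o(N^{1/110})$, then $\frac{\sqrt r}2(x_r-\theta_r)$ converges to a standard Gaussian.

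Part (b) settles the real case left open in [O]. It also contains the real Gumbel and Poisson theorems of [BL2], under weaker tail assumptions and in any basis. We treat only real matrices, and the exponents are not optimized.

### Method

We first study a matrix $M$ with a small GOE component. An equipartition estimate (§3) shows that its law barely changes when two nearby eigenvectors are rotated in their plane. Integration by parts on $O(N)$, in the spirit of Stein's method [CM], then gives a Gaussian approximation of all $N^2$ entries at once (§4). A dynamical relation between such rotations and the Ornstein–Uhlenbeck generator appears in [BL2].

Among $N$ eigenvalues some are abnormally close, and the four moment method [KY, TV] cannot follow their eigenvectors. We do not exclude this event. Instead we enclose $Y_J$ between two smooth envelopes (§5), and show that these have almost the same decreasing rearrangement (§6).

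## 2. Preliminaries

Throughout,
$$\sigma=N^{-1/210},\qquad t=N^{-1/10}=\sigma^{21},\qquad \hat k=\min(k,N+1-k),\qquad\Delta_k=N^{-2/3}\hat k^{-1/3},\qquad\eta_k=\sigma^3\Delta_k.$$
The number $\xi>0$ is arbitrarily small and $N$ is large. Constants $C$ in exponents do not depend on $\xi$. An event is *overwhelming* if its complement has probability $O(N^{-p})$ for every $p$. We write $a\prec b$ if $\{|a|\le N^\xi b\}$ is overwhelming for every $\xi>0$, and use this also for deterministic quantities. All estimates are uniform in the indices, the basis, $J$ and the test functions.

Let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, with Stieltjes transform $m_{sc}(z)=\frac12(-z+\sqrt{z^2-4})$. Define $\gamma_k\in[-2,2]$ by $\int_{-2}^{\gamma_k}\rho=k/N$. For a symmetric matrix $A$ put $G(z)=(A-z)^{-1}$ and
$$\operatorname{disc}(A)=\sup_x\Big|\#\{k:\lambda_k\le x\}-N\int_{-\infty}^x\rho\Big|.$$
We use the following results from [BEKYY, §2.2]. For a generalized Wigner matrix and deterministic unit vectors $v,v'$,
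$$|\lambda_k-\gamma_k|\prec\Delta_k,\qquad \operatorname{disc}(H)\prec1,\qquad N\langle u_k,v\rangle^2\prec1,\tag{2.1}$$
$$|\langle v,G(z)v'\rangle-m_{sc}(z)\langle v,v'\rangle|\prec\sqrt{\frac{\operatorname{Im}m_{sc}(z)}{Ny}}+\frac1{Ny}.\tag{2.2}$$
The second bound in (2.1) follows from the first. The bound (2.2) holds simultaneously for all $z=E+iy$ with $|E|\le3$ and $N^{-1+\xi}\le y\le4$.

Call $A$ *rigid* if $|\lambda_k-\gamma_k|\le N^\xi\Delta_k$ for all $k$ and $\operatorname{disc}(A)\le N^\xi$. Integration by parts gives
$$\Big|\operatorname{Tr}f(A)-N\int f\rho\Big|\le\operatorname{disc}(A)\operatorname{TV}(f),\tag{2.3}$$
where the total variation is taken over an interval containing $[-2,2]$ and the spectrum.

If every component $g_e$ of a map $g$ satisfies $\|g_e\|_j\le a_j$, the chain rule gives
$$\|F\circ g\|_m\le\sum_\pi\|F\|_{|\pi|}\prod_{b\in\pi}a_{|b|},\tag{2.4}$$
where $\pi$ runs over the set partitions of $[m]$. The same bound holds pointwise.

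**Lemma 3** ([BBS, Lemma 3.2]). For $\tau>0$ and $r\in[d]$ there is a smooth $T_r:\mathbb R^d\to\mathbb R$ with $|T_r(y)-y_r^\downarrow|\le\tau\log(2d)$ and $\|T_r\|_m\le C(m)\tau^{1-m}$ for $m\ge1$.

*Proof.* Let $\varsigma(x)=1/(1+e^{-x})$, and define $T_r$ by $\sum_e\varsigma((T_r-y_e)/\tau)=d-r+\frac12$. The first bound follows from $1-e^{-x}\le\varsigma(x)\le e^x$. For the second, scale to $\tau=1$, differentiate the equation $m$ times and divide by $\sum_e\varsigma'(T_r-y_e)$. Since $|\varsigma^{(j)}|\le C(j)\varsigma'$, the bound follows by induction on $m$. ∎

The next estimate also appears in [BL2].

**Lemma 4.** For an interval $I\subset[N]$ with $|I|\ge N^{1/10}$,
$$\sum_{l\in I}X_{li}X_{lj}-|I|\delta_{ij}\prec|I|^{1/2}.$$

*Proof.* By polarization it suffices to show $\sum_{l\in I}\langle u_l,v\rangle^2-|I|/N\prec|I|^{1/2}/N$ for unit $v$. Write $I=\{k_1+1,\dots,k_2\}$, $E_j=\gamma_{k_j}$, $h=E_2-E_1$ and $y_0=N^{-1+\xi}$.

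By concavity of $\rho$ on $[-2,2]$, we have $c\sqrt h\le\max_{[E_1,E_2]}\rho\le2|I|/(Nh)$. So $\operatorname{Im}m_{sc}\le C|I|/(Nh)$ on the rectangle $[E_1,E_2]\times[y_0,h]$. Cauchy's theorem, with (2.2) on the top and vertical sides, gives
$$\int_{E_1}^{E_2}\big(\langle v,G(E+iy_0)v\rangle-m_{sc}(E+iy_0)\big)\,dE\prec|I|^{1/2}/N.$$
The imaginary part of the left side is $\pi$ times the integral of the Poisson smoothing of $1_{[E_1,E_2]}$ against $\sum_l\langle u_l,v\rangle^2\delta_{\lambda_l}-\rho$. The smoothing differs from the indicator by at most $C\sum_jy_0/(y_0+|x-E_j|)$. By (2.1) and (2.3), removing it costs $\prec y_0$. Replacing $\{l:\lambda_l\in[E_1,E_2]\}$ by $I$ costs $\prec1/N$. ∎

**A matching matrix.** Put $N_1=N+1$. Let $W$ be the GOE with variances $(1+\delta_{ab})/N_1$; these have row sums $1$. As in [EYY], there is a generalized Wigner matrix $H'$, independent of $W$, such that
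$$M=D+\sqrt t\,W,\qquad D=\sqrt{1-t}\,H',$$
satisfies
$$\mathbb EM_{ab}^p=\mathbb Eh_{ab}^p\quad(p=1,2,3),\qquad|\mathbb EM_{ab}^4-\mathbb Eh_{ab}^4|\le CtN^{-2}.\tag{2.5}$$

To construct it, let $\mu_3,\mu_4$ be the third and fourth moments of $h_{ab}/\sqrt{S_{ab}}$. Put $\epsilon=t(1+\delta_{ab})/(N_1S_{ab})=O(t)$ and $p_0=1/(\mu_4-\mu_3^2)\in[c,1]$. Let $\zeta_0$ be the two-valued variable with mean $0$, variance $1$ and third moment $\sqrt{p_0}(1-\epsilon)^{-3/2}\mu_3$. Let $\zeta$ equal $\zeta_0/\sqrt{p_0}$ with probability $p_0$, and $0$ otherwise.

Since $\mathbb E\zeta_0^4=1+(\mathbb E\zeta_0^3)^2$, the bounded variable $\zeta$ has moments $0$, $1$, $(1-\epsilon)^{-3/2}\mu_3$ and $\mu_4+O(t)$. Take $D_{ab}=\sqrt{(1-\epsilon)S_{ab}}\,\zeta$, independently for $a\le b$.

## 3. Equipartition

In §3 and §4, $\lambda_k$, $u_k$ and $X$ refer to $M$, and the $u_k$ carry independent random signs. Put $U=(u_1,\dots,u_N)$, and from now on write $D_{kl}=\langle u_k,Du_l\rangle$. By Weyl's integration formula, given $H'$ the pair $(\Lambda,U)$ has density proportional to
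$$\prod_{k<l}(\lambda_l-\lambda_k)\,\exp\Big(-\frac{N_1}{4t}\sum_k(\lambda_k^2-2\lambda_kD_{kk})\Big)\tag{3.1}$$
with respect to Lebesgue measure on $\{\lambda_1<\dots<\lambda_N\}$ times Haar measure.

**Proposition 5.** We have $D_{kk}-(1-t)\lambda_k\prec N^{-11/20}$ for all $k$, and $D_{kl}\prec N^{-11/20}$ for $0<|k-l|\le3N^{1/10}$.

This is a form of the equipartition principle of [BES, CEHK]. We need it for a variance profile, small $t$ and the whole spectrum, so we prove it directly. Step 1 uses partial diagonalization, as in [O].

*Proof.* Both $H'$ and $M$ are rigid on an overwhelming event. In Steps 1–3 we condition on a rigid $H'$. For a unit vector $u$ put
$$\alpha=\langle u,H'u\rangle,\qquad\beta=\|H'u\|^2-\alpha^2,\qquad g(u)=t^{-1}\exp\Big(\frac{\alpha^2}2-\frac{1-t}t\beta\Big).$$
Let $du$ be the uniform probability measure on the sphere.

*Step 1: counting eigenpairs.* We claim that for $\epsilon>0$ and a symmetric Borel subset $\mathcal S$ of the sphere,
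$$\mathbb P\big(M\text{ rigid},\ \exists k:\ u_k\in\mathcal S,\ |\alpha(u_k)-\sqrt{1-t}\,\lambda_k|\ge\epsilon\big)\le e^{N^{2\xi}-N\epsilon^2/(4t)}\int_{\mathcal S}g^{N/2}du.\tag{3.2}$$
We bound the expected number of such $k$. Write $M=\lambda uu^T+M^\perp$, with $M^\perp$ symmetric on $u^\perp$. For the Hilbert–Schmidt volume, the Jacobian is $2^{(N-1)/2}|\det(\lambda-M^\perp)|$. Here $\pm u$ ranges over projective space, which has volume $\pi^{N/2}/\Gamma(N/2)$.

The density of $M$ is $(N_1/4\pi t)^{N(N+1)/4}\exp(-\frac{N_1}{4t}\|M-D\|_{HS}^2)$. If $D^\perp$ is the compression of $D$ to $u^\perp$, then
$$\|M-D\|_{HS}^2=(\lambda-\sqrt{1-t}\,\alpha)^2+2(1-t)\beta+\|M^\perp-D^\perp\|_{HS}^2.$$
Recall that $\int\log|\lambda-x|\rho(x)dx\le\lambda^2/4-1/2$ for real $\lambda$, and that $|m_{sc}|\le1$. If $M$ is rigid, then $|\lambda|\le3$ and (2.3) gives
$$|\det(\lambda-M^\perp)|\le N\prod_l|\lambda+i/N-\lambda_l|\le\exp\big(N(\lambda^2/4-1/2)+CN^\xi\log N\big).$$
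Insert this bound and integrate out $M^\perp$. The remaining constant is $2^{-1/2}(N_1/2t)^{N/2}/\Gamma(N/2)\le C\sqrt N(e/t)^{N/2}$. Now (3.2) follows from $N_1\ge N$ and the identity
$$\frac{\lambda^2}4-\frac{(\lambda-\sqrt{1-t}\,\alpha)^2}{4t}=\frac{\alpha^2}4-\frac{(\alpha-\sqrt{1-t}\,\lambda)^2}{4t}.$$

*Step 2: a crude bound.* Temporarily replace $H'$ by a GOE matrix $H''$ with off-diagonal variance $1/N$. For fixed $u$, the variables $\alpha\sim\mathcal N(0,2/N)$ and $N\beta\sim\chi_{N-1}^2$ are then independent, so
$$\mathbb E\big[g^{N/2}1_{|\alpha|\le3}\big]=6\sqrt{N/(4\pi t)}.$$
By Markov's inequality and (2.1), some realization of $H''$ has $\int g^{N/2}du\le N$ and has its eigenvalues within $2N^{-2/3+\xi}$ of the $\gamma_k$.

The integral depends only on the spectrum, so we may assume $\|H'-H''\|\le3N^{-2/3+\xi}$. Passing from $H''$ to $H'$ changes $\log g$ by $O(N^{-2/3+\xi}/t)$. Hence, for $H'$,
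$$\int g^{N/2}du\le\exp(N^{1/3+2\xi}/t).$$
Apply (3.2) with $\epsilon=N^{-3/10}$. Outside an event of superpolynomially small probability, rigidity of $M$ implies
$$|\alpha(u_k)|\le a_*:=2\sqrt{1-t}+2N^{-3/10}\quad\text{for all }k.$$

*Step 3: the sharp bound.* For $|a|\le a_*$ let $r_1,r_2\in\mathbb C$ satisfy $r_1+r_2=a$ and $r_1r_2=1-t$. Then $|r_j|\le\sqrt{1-t}+CN^{-3/20}\le1-t/3$. Consider the Bernstein–Szegő polynomial
$$p_a(x)=(x-a)^2-tx(x-a)+t^2=\prod_{j=1}^2(1+r_j^2-r_jx).$$
For $x=2\cos\vartheta$ the $j$-th factor is $(1-r_je^{i\vartheta})(1-r_je^{-i\vartheta})$, which has modulus at least $t^2/9$. Since $p_a(0)>0$, it follows that $t^4/100\le p_a(x)\le C$ for $|x|\le2+N^{-1/2}$.

Expanding the logarithm in a Fourier series gives $\int\rho\log p_a=(r_1^2+r_2^2)/2=a^2/2-1+t$. Thus $p_a(H')$ is positive definite and, by (2.3),
$$\log\det p_a(H')=N(a^2/2-1+t)+O(N^\xi\log N).$$

If $|\alpha-a|\le1/N$, then
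$$y:=\langle u,p_a(H')u\rangle=(1-t)\beta+p_a(\alpha)=(1-t)\beta+t^2+O(t/N).$$
Using $se^{-s}\le e^{-1}$ with $s=y/t$, we get
$$g(u)\le y^{-1}\exp\big(a^2/2-1+t+O(1/N)\big).$$
For positive definite $A$, the Gaussian integral in polar coordinates gives $\int\langle u,Au\rangle^{-N/2}du=(\det A)^{-1/2}$. Summing over $O(N)$ values of $a$, we obtain
$$\int_{|\alpha|\le a_*}g^{N/2}du\le e^{N^{2\xi}}.$$
Now (3.2) with $\epsilon=N^{2\xi}\sqrt{t/N}=N^{2\xi-11/20}$ proves the diagonal estimate.

*Step 4: off-diagonal entries.* Condition on $H'$, on $\Lambda$, and on the orbit of $U$ under rotations of the columns $u_k,u_l$. Write $(D_{kk}-D_{ll},2D_{kl})=R(\cos\vartheta,\sin\vartheta)$. Both $R$ and $D_{kk}+D_{ll}$ are constant on the orbit.

By (3.1), $\vartheta$ has density proportional to $e^{\kappa\cos\vartheta}$ for some real $\kappa$. So the law of $|\cos\vartheta|$ is its law for uniform $\vartheta$, tilted by the nondecreasing function $\cosh(\kappa|\cos\vartheta|)$. Hence $|\cos\vartheta|\ge2^{-1/2}$ with conditional probability at least $1/2$, and
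$$\mathbb P(R>s)\le2\,\mathbb P(|D_{kk}-D_{ll}|>s/\sqrt2).$$
For $|k-l|\le3N^{1/10}$, (2.1) gives $\lambda_k-\lambda_l\prec N^{-3/5}$. The diagonal estimate therefore gives $R\prec N^{-11/20}$. ∎

## 4. Eigenvectors and small gaps of $M$

**Proposition 6.** Let $f_\Lambda:\mathbb R^{N\times N}\to[-1,1]$ be $C^2$ functions depending measurably on $\Lambda$, with $\|f_\Lambda\|_1+\|f_\Lambda\|_2\le b$. If $Z$ is independent of $M$, then
$$\mathbb Ef_\Lambda(X)-\mathbb Ef_\Lambda(Z)\prec bN^{-1/20}.$$

*Proof.* For $k\ne l$ let $\mathcal R$ be the generator of rotations of $u_k,u_l$, so that $\mathcal RX_{ki}=X_{li}$ and $\mathcal RX_{li}=-X_{ki}$. Applied to the logarithm of (3.1), it gives
$$\phi_{kl}=\frac{N_1}t(\lambda_k-\lambda_l)D_{kl}.$$
By invariance of Haar measure, $\mathbb E[\mathcal Rg+\phi_{kl}g]=0$. Take $g=X_{li}\partial_{ki}f(X)$ with $f=f_\Lambda$. This yields
$$\mathbb E[X_{ki}\partial_{ki}f]=\mathbb E\Big[\sum_jX_{li}X_{lj}\partial_{kj}\partial_{ki}f-\sum_jX_{li}X_{kj}\partial_{lj}\partial_{ki}f+\phi_{kl}X_{li}\partial_{ki}f\Big].$$

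Partition $[N]$ into intervals of between $N^{1/10}$ and $3N^{1/10}$ indices. Average the identity over all $l\ne k$ in the interval containing $k$, and sum over $k,i$. The resulting coefficients are as follows.

* In the first term, the coefficient of $\partial_{kj}\partial_{ki}f$ differs from $\delta_{ij}$ by $\prec N^{-1/20}$, by Lemma 4 and (2.1).
* In the second, each $\partial_{lj}\partial_{ki}f$ has coefficient $\prec N^{-1/10}$.
* In the third, $\phi_{kl}X_{li}\prec N^{11/10-3/5-11/20}=N^{-1/20}$, by Proposition 5.

The coefficients have polynomially bounded second moments, so the exceptional events are negligible. Hence
$$\mathbb E\,\mathcal Lf(X)\prec bN^{-1/20},\qquad\mathcal L=\sum_{k,i}(x_{ki}\partial_{ki}-\partial_{ki}^2).$$

Apply this to $f^s(x)=\mathbb E_Zf_\Lambda(\sqrt s\,x+\sqrt{1-s}\,Z)$, for which $\|f^s\|_1+\|f^s\|_2\le\sqrt s\,b$. Gaussian integration by parts gives $\frac d{ds}\mathbb Ef^s(X)=\frac1{2s}\mathbb E\,\mathcal Lf^s(X)$. Integrating over $s\in(0,1)$ finishes the proof. ∎

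Define the *cluster* $\mathcal C_k=\{l:|\lambda_l-\lambda_k|\le5\eta_k\}$. It is an interval of indices containing $k$. Put $m_0=210$.

**Proposition 7.** For $M$ we have $\mathbb P(|\mathcal C_k|\ge2)\prec\sigma^3$ and $\mathbb P(\max_k|\mathcal C_k|>m_0)\le1/N$.

*Proof.* Let $\Omega$ be the overwhelming event that $M$ is rigid and $|D_{ii}-(1-t)\lambda_i|\le N^{\xi-11/20}$ for all $i$. Fix $k<N$ and write $\Delta=\Delta_k$. We show that for $s>0$ and every event $\mathcal E$ determined by $\lambda_1,\dots,\lambda_k$,
$$\mathbb P\big(\mathcal E\cap\{\lambda_{k+1}-\lambda_k\le s\Delta\}\big)\le N^{C\xi}s\,\mathbb P(\mathcal E)+\mathbb P(\Omega^c).\tag{4.1}$$
With $s=C\sigma^3$ this gives the first claim. If $|\mathcal C_k|>m_0$, then $m_0$ consecutive gaps, with indices within $m_0$ of $k$, are at most $5\eta_k$. Iterating (4.1) bounds the probability of this by $N^{C\xi}\sigma^{3m_0}=N^{C\xi-3}$, which gives the second claim.

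*Finding room to the right.* Let $K=\lfloor N^{2\xi}\rfloor$ and $\lambda_{N+1}=\infty$. The events
$$\Omega_j=\Omega\cap\{\lambda_{j+1}-\lambda_j\ge N^{-\xi}\Delta\},\qquad k<j\le\min(k+K,N),$$
cover $\Omega$. This is clear if $k+K\ge N$. Otherwise, note that $\gamma_{j+1}-\gamma_j\asymp\Delta_j$, and that the $\Delta_j$ with $k\le j\le k+K+1$ agree up to a factor $CK^{1/3}$. Rigidity then gives $\lambda_{k+K+1}-\lambda_{k+1}\ge cK^{2/3}\Delta$, so one of these $K$ gaps is large enough.

*Shifting a block.* Condition on $H'$ and $U$, and let $\Lambda\in\Omega_j$. Shift $\lambda_{k+1},\dots,\lambda_j$ by $x\in[0,N^{-\xi}\Delta/2]$. The $x$-derivative of the logarithm of (3.1) is
$$\sum_{p=k+1}^j\Big[\sum_{l\notin(k,j]}\frac1{E_p-\lambda_l}-\frac{N_1}{2t}(E_p-D_{pp})\Big],\qquad E_p=\lambda_p+x.\tag{4.2}$$
Since $1/\Delta\ge N^{2/3}$, on $\Omega$ we have $\frac{N_1}{2t}(E_p-D_{pp})=NE_p/2+O(1/\Delta)$.

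Each $y=E_p-\lambda_l$ in the inner sum is either positive or at most $-N^{-\xi}\Delta/2$. Hence
$$\frac1y\ge\frac y{y^2+\Delta^2}-2N^\xi\frac\Delta{y^2+\Delta^2}.$$
With $z=E_p+i\Delta$, the inner sum is therefore at least
$$-\operatorname{Re}\operatorname{Tr}G(z)-2N^\xi\operatorname{Im}\operatorname{Tr}G(z)-K/\Delta.$$
We have $|z-\gamma_k|\le N^{C\xi}\Delta$, so $|z^2-4|\le N^{C\xi}(N\Delta)^{-2}$. By (2.3) and the formula for $m_{sc}$,
$$\operatorname{Tr}G(z)=-NE_p/2+O(N^{C\xi}/\Delta).$$
The terms $NE_p/2$ cancel, and (4.2) is at least $-N^{C_1\xi}/\Delta$ for some constant $C_1\ge2$.

So the density drops by at most a factor $e$ under shifts $0\le x\le N^{-C_1\xi}\Delta$. Now condition also on the line through $\Lambda$ in the shift direction. On this line $\lambda_1,\dots,\lambda_k$ are fixed. The conditional density of $\lambda_{k+1}-\lambda_k$ is at most $eN^{C_1\xi}/\Delta$ at every point of $\Omega_j$. Integrating over $[0,s\Delta]$ and summing over $j$ proves (4.1). ∎

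## 5. Smooth envelopes

We use a variant of the regularized eigenvalues and eigenvectors of [LLM, BL1]. Fix smooth functions $\chi,\psi:\mathbb R\to[0,1]$. We require $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$, and $\psi=0$ on $(-\infty,1/3]$ and $\psi=1$ on $[2/3,\infty)$. For any symmetric $A$ with spectrum $\Lambda$ put
$$\tilde\lambda_k=\int_{\mathbb R}\Big[\psi\Big(k-\operatorname{Tr}\psi\big(\tfrac{E-A}{\eta_k}\big)\Big)-1_{E<0}\Big]dE.$$
The first term of the integrand is $1$ for $E\le\lambda_k$ and $0$ for $E\ge\lambda_k+\eta_k$. Hence $\tilde\lambda_k$ is smooth in $A$, and $0\le\tilde\lambda_k-\lambda_k\le\eta_k$. Define
$$w_{kl}=\chi\Big(\frac{\lambda_l-\tilde\lambda_k}{\eta_k}\Big),\qquad c_k=\chi\Big(\operatorname{Tr}\chi\Big(\frac{A-\tilde\lambda_k}{2\eta_k}\Big)\Big).$$
These weights have three properties:

* $w_{kk}=1$, and $w_{kl}=0$ for $l\notin\mathcal C_k$.
* If $w_{kl}>0$ for some $l\ne k$, then $c_k=0$.
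* If $|\mathcal C_k|=1$, then $c_k=1$.

For $x\in\mathbb R^{N\times N}$ let $P_{kij}=\sum_lw_{kl}x_{li}x_{lj}$, and define
$$Y^+_{kij}=c_kP_{kij}+(1-c_k)\sqrt{\sigma^2+P_{kii}P_{kjj}},$$
$$Y^-_{kij}=c_kP_{kij}-(1-c_k)1_{i\ne j}\sqrt{\sigma^2+P_{kii}P_{kjj}}.$$
We have $c_kP_{kij}=c_kx_{ki}x_{kj}$ and $P_{kii}\ge x_{ki}^2$. So for all $\Lambda$ and $x$,
$$Y^-_{kij}\le x_{ki}x_{kj}\le Y^+_{kij},\qquad\text{with equalities if }|\mathcal C_k|=1.\tag{5.1}$$

Write $\mathbf Y(\Lambda,x)=(Y_J^+,Y_J^-)$. Let $\mathbf Y(A)$ be its value at the spectrum and the eigenvector array $X$ of $A$. In that case $P_{kij}=N\langle q_i,\chi((A-\tilde\lambda_k)/\eta_k)q_j\rangle$, so $\mathbf Y(A)$ is a smooth function of $A$.

Let $\mathcal B$ consist of the standard basis vectors $e_a$ and the $q_i$. For $\log N\le K\le N$, call $A$ *$K$-regular* if $\operatorname{disc}(A)\le K$ and $N\langle u_l,v\rangle^2\le K$ for all $l$ and all $v\in\mathcal B$. Every symmetric matrix is $N$-regular. Let $\partial$ be the derivative in the direction $V=(e_ae_b^T+e_be_a^T)/(1+\delta_{ab})$.

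**Lemma 8.** If $A$ is $K$-regular, then $|\partial^mY^\pm_{kij}(A)|\le CK^C\sigma^{1-5m}$ for $1\le m\le5$.

*Proof.* Let $\eta=\eta_k$, so that $1/\eta\le N\sigma^{-3}$, and let $|E-\lambda_k|\le\eta$. Regularity gives $\rho(\lambda_k)\le C((\hat k+K)/N)^{1/3}$, and $\rho$ is $\frac12$-Hölder. Hence (2.3) yields
$$\#\{l:|\lambda_l-E|\le8\eta\}\le CK,\qquad\sum_l\frac1{\eta+|\lambda_l-E|}\le CKN\sigma^{-3}.\tag{5.2}$$

Let $g$ be a fixed smooth function supported in $[-4,4]$, and let $f=g((\cdot-E)/\eta)$. Given nodes $x_0,\dots,x_m$, let $\mathcal F$ be the set of $p$ with $|x_p-E|>8\eta$. If $\mathcal F$ contains every index, the divided difference $f[x_0,\dots,x_m]$ vanishes. Otherwise it equals the divided difference of $f/\prod_{p\in\mathcal F}(\cdot-x_p)$ at the remaining nodes. Bounding that by a derivative of order $m-|\mathcal F|$ gives
$$|f[x_0,\dots,x_m]|\le C\eta\prod_{p=0}^m(\eta+|x_p-E|)^{-1}.$$

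The Daleckii–Krein formula states that
$$\partial^mf(A)=m!\sum_{l_0,\dots,l_m}f[\lambda_{l_0},\dots,\lambda_{l_m}]\prod_{p=1}^m\langle u_{l_{p-1}},Vu_{l_p}\rangle\;u_{l_0}u_{l_m}^T.$$
Here $|\langle u_l,Vu_{l'}\rangle|\le2K/N$. Use the first bound of (5.2) for one node within $8\eta$ of $E$, and the second for the other $m$ nodes. This gives
$$|\partial^mN\langle v,f(A)v'\rangle|\le CK^C\sigma^{-3m}\qquad(v,v'\in\mathcal B,\ 0\le m\le5).\tag{5.3}$$

We have $\partial\operatorname{Tr}f(A)=\eta^{-1}\operatorname{Tr}[Vg'((A-E)/\eta)]$. So the bound in (5.3) also holds for $\partial^m\operatorname{Tr}f(A)$ with $m\ge1$, even if only $g'$ is supported in $[-4,4]$. For compactly supported $g$ it holds for $m=0$ by (5.2).

The derivatives of the integrand defining $\tilde\lambda_k$ vanish outside $[\lambda_k,\lambda_k+\eta]$. Therefore $|\partial^m(\tilde\lambda_k/\eta)|\le CK^C\sigma^{-3m}$ for $1\le m\le5$.

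Differentiating in $E/\eta$ only replaces $g$ by $-g'$. So substituting $E=\tilde\lambda_k$ and using the chain rule gives
$$|\partial^mP_{kij}|+|\partial^mc_k|\le CK^C\sigma^{-3m}\qquad(0\le m\le5).$$
Finally, for $p\ge1$ the $p$-th derivative of $y\mapsto\sqrt{\sigma^2+y}$ on $[0,\infty)$ is $O(\sigma^{1-2p})$. The lemma follows. ∎

**Proposition 9.** Let $\Theta$ be $(C/\sigma)$-smooth. Let $\Lambda$ be the spectrum of $M$, and let $Z$ be independent of $M$. Then
$$\mathbb E\Theta(\mathbf Y(H))-\mathbb E\Theta(\mathbf Y(\Lambda,Z))\prec\sigma.$$

*Proof.* Put $\Phi(A)=\Theta(\mathbf Y(A))$. By Lemma 8 and (2.4), $|\partial^m\Phi|\le CK^C\sigma^{-5m}$ at $K$-regular matrices, for $1\le m\le5$. In particular these derivatives are at most $N^C$ everywhere.

Replace the entries of $H$ by those of an independent copy of $M$, one at a time. Each intermediate matrix $A$ is a generalized Wigner matrix with uniform constants.

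We claim that on an overwhelming event all matrices $A+sV$ with $|s|\le N^{-1/3}$ are $N^\xi$-regular. By interlacing, $\operatorname{disc}$ changes by at most $2$. For $y=N^{-1+\xi/2}$ and $|E|\le3$, (2.2) gives $\max_{v,v'\in\mathcal B}|\langle v,G(E+iy)v'\rangle|\le2$ for $A$. By the resolvent identity this maximum is at most $3$ for $A+sV$. The inequality $\langle u_l,v\rangle^2\le y\operatorname{Im}\langle v,G(\lambda_l+iy)v\rangle$ then proves the claim.

At each replacement, expand $\Phi$ to fourth order in the entry being replaced, around the value $0$. The Taylor coefficients are independent of that entry. By (2.5) the terms of order at most three cancel. Exceptional events are negligible by the bound $N^C$ and the moment assumptions. Hence
$$\mathbb E\Phi(H)-\mathbb E\Phi(M)\prec N^2\big(tN^{-2}\sigma^{-20}+N^{-5/2}\sigma^{-25}\big)\le2\sigma.$$

Next put $\bar x_{ki}=x_{ki}\chi(N^{-\xi}x_{ki})$. Let $f_\Lambda(x)=\Theta(\mathbf Y(\Lambda,\bar x))$ if $\max_k|\mathcal C_k|\le m_0$, and $f_\Lambda=0$ otherwise. By (2.4), $\|f_\Lambda\|_1+\|f_\Lambda\|_2\le N^{C\xi}\sigma^{-4}$.

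By (2.1) and Proposition 7, these truncations change $\mathbb E\Phi(M)$ and $\mathbb E\Theta(\mathbf Y(\Lambda,Z))$ by $O(1/N)$. Proposition 6 bounds the remaining difference by $N^{C\xi-1/20}\sigma^{-4}\le\sigma$. ∎

## 6. Clusters do not move the order statistics

Define $\omega=\|(Y_J^+)^\downarrow-(Y_J^-)^\downarrow\|_\infty$, and write $L=\log N$.

**Proposition 10.** For $\mathbf Y(\Lambda,Z)$ as in Proposition 9, $\ \mathbb P(\omega>6\sigma)\prec\sigma$.

*Proof.* Call $k$ *bad* if $|\mathcal C_k|\ge2$, and *good* otherwise. Put $R_{ki}=(\sum_{l\in\mathcal C_k}Z_{li}^2)^{1/2}$. Then
$$|Y^\pm_{kij}|\le R_{ki}R_{kj}+\sigma,\qquad Y^-_{kii}\ge0.\tag{6.1}$$
Outside an event of probability $O(1/N)$, all $|\mathcal C_k|\le m_0$ and all $R_{ki}\le L$. We discard that event.

For $a\in\sigma\mathbb Z$ with $|a|\ge2\sigma$, define two counts of pairs $(i,j)$ with $(k,i,j)\in J$:

* $n_k$ counts the pairs with $|Z_{ki}Z_{kj}-a|\le\sigma$.
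* $n_k^*$ counts the pairs with $R_{ki},R_{kj}\le L$ and $R_{ki}R_{kj}\ge|a|$. If $a<0$, we also require $i\ne j$.

*Step 1: reduction to counting.* Suppose $\omega>6\sigma$. Then for some rank $r$ and some $a$ as above,
$$(Y_J^-)_r^\downarrow<a-\sigma\quad\text{and}\quad a+\sigma<(Y_J^+)_r^\downarrow.$$
So the set $A_+=\{e\in J:Y_e^+>a+\sigma\}$ has more elements than $A_-=\{e\in J:Y_e^-\ge a-\sigma\}$.

By (5.1) and (6.1), every triple in $A_+\setminus A_-$ has $k$ bad and is counted by $n_k^*$. Every triple with $k$ good that is counted by $n_k$ lies in $A_-\setminus A_+$. Therefore
$$\sum_{k\text{ bad}}n_k^*>\sum_{k\text{ good}}n_k.\tag{6.2}$$
This forces $|a|\le L^2$, which leaves at most $2L^2/\sigma$ values of $a$. It suffices to show that for each of them (6.2) has probability $\prec\sigma^2$.

*Step 2: comparing the two counts.* Fix $\Lambda$ with all $|\mathcal C_k|\le m_0$. For a constant $v>0$ let $\varphi(x)=\min(1,x/v)$, which is nondecreasing and subadditive on $[0,\infty)$. We claim that
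$$\mathbb E_Z\varphi(n_k^*)\le L^C\sigma^{-1}\,\mathbb E_Z\varphi(n_k).\tag{6.3}$$
The variables $R_i=R_{ki}$, $i\in[N]$, are independent and have the $\chi$ distribution with $|\mathcal C_k|$ degrees of freedom.

Consider the scales $s_p=\sqrt{p\sigma}/L\le1$ for integers $1\le p\le L^2/\sigma$. If $|a|\le R_iR_j\le L^2$, then $s_p^2R_iR_j$ grows with $p$ in steps of at most $\sigma$, and comes within $\sigma$ of $|a|$.

We also use sign patterns $\varepsilon\in\{\pm1\}^N$. If $a>0$, take only $\varepsilon\equiv1$. If $a<0$, take the $\lceil\log_2N\rceil$ patterns given by the binary digits of $i-1$. Any two distinct indices have opposite signs in one of these.

Thus, for each pair counted by $n_k^*$, there is some $(p,\varepsilon)$ such that the variables $\zeta_i=\varepsilon_is_pR_i$ satisfy
$$|\zeta_i\zeta_j-a|\le\sigma,\qquad R_i,R_j\le L.\tag{6.4}$$

Fix $(p,\varepsilon)$. Since $s_p\le1$, the law of $\zeta_i$ restricted to $\{R_i\le L\}$ has density at most $CL^{m_0}s_p^{-1}e^{-y^2/2}$. It is therefore at most $Q_p/2$ times the standard Gaussian law, for some integer $2\le Q_p\le CL^{m_0}/s_p$.

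Give each $i$ an independent uniform color in $[Q_p]$. For a fixed set of two colors, call $i$ *active* if it has one of these colors and $R_i\le L$. The measure $\mathbb P(i\text{ active},\,\zeta_i\in\cdot)$ is dominated by the standard Gaussian law. Put $Z_i'=\zeta_i$ for active $i$. For inactive $i$, sample $Z_i'$ independently from the normalized difference of these two measures. Then the $Z_i'$ are independent standard Gaussians.

Hence the number of pairs with $(k,i,j)\in J$ that satisfy (6.4) and have both indices active is stochastically dominated by $n_k$. Every pair satisfying (6.4) has both indices active for some set of two colors. Subadditivity now gives
$$\mathbb E_Z\varphi(n_k^*)\le\sum_{p,\varepsilon}Q_p^2\;\mathbb E_Z\varphi(n_k).$$
Since $\sum_ps_p^{-2}\le CL^3/\sigma$, this proves (6.3).

*Step 3: summing over eigenvectors.* Let
$$n=\sum_ln_l,\qquad n_k'=\sum_{|l-k|<m_0}n_l,\qquad\varphi_k(x)=\min\Big(1,\frac x{1+n-n_k'}\Big).$$
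If (6.2) holds, then $\sum_{k\text{ bad}}(n_k^*+n_k)\ge1+n$, and so
$$1\le\sum_{k\text{ bad}}\big(\varphi_k(n_k^*)+\varphi_k(n_k)\big).$$
For $\Lambda$ as in Step 2 we have $\mathcal C_k\subset\{l:|l-k|<m_0\}$. Hence $n-n_k'$ is independent of $(n_k,n_k^*)$, and (6.3) applies to $\varphi_k$. We obtain
$$\mathbb P\big((6.2)\mid\Lambda\big)\le2L^C\sigma^{-1}\sum_{k\text{ bad}}\pi_k,\qquad\pi_k=\mathbb E_Z\varphi_k(n_k).$$

The numbers $\pi_k$ do not depend on $\Lambda$. Moreover $\varphi_k(n_k)\le\varphi_k(n_k')\le2n_k'/(1+n)$, so $\sum_k\pi_k\le4m_0$. Averaging over $\Lambda$ and using Proposition 7 gives the bound
$$8m_0L^C\sigma^{-1}\max_k\mathbb P(k\text{ bad})\prec\sigma^2.$$
This is what Step 1 required. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

We may assume $B\le1/\sigma$, since otherwise $BN^{-1/220}\ge2$ for large $N$. Let $\mathsf T=(T_1,\dots,T_{|J|})$ be given by Lemma 3 with $\tau=\sigma$. Then $\|\mathsf T(y)-y^\downarrow\|_\infty\le4\sigma L$. By (2.4), the functions
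$$\Theta_1(y^+,y^-)=1-\chi\Big(\frac{T_1(\mathsf T(y^+)-\mathsf T(y^-))}{20\sigma L}\Big),\qquad\Theta_2(y^+,y^-)=F(\mathsf T(y^-))$$
are $(C/\sigma)$-smooth.

Evaluated at $\mathbf Y$, the numerator in $\Theta_1$ is within $12\sigma L$ of $\omega$. Hence
$$1_{\omega\ge52\sigma L}\le\Theta_1(\mathbf Y)\le1_{\omega>6\sigma}.$$
Propositions 9 and 10 now give $\mathbb P(\omega\ge52\sigma L)\prec\sigma$, both for $\mathbf Y(H)$ and for $\mathbf Y(\Lambda,Z)$.

Rearrangement preserves coordinatewise inequalities. So (5.1) and $\|F\|_1\le B$ give
$$|F(Y_J^\downarrow)-\Theta_2(\mathbf Y(H))|\le\min\{2,\,B(\omega+4\sigma L)\}.$$
The expectation of the right side is $\prec B\sigma$. The same argument applies to $F(\Gamma_J^\downarrow)-\Theta_2(\mathbf Y(\Lambda,Z))$. Applying Proposition 9 to $\Theta_2$, we conclude that
$$\mathbb EF(Y_J^\downarrow)-\mathbb EF(\Gamma_J^\downarrow)\prec B\sigma=BN^{-1/210}.$$
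This implies the theorem. ∎

### Proof of Corollary 2

Take $J=\{(k,i,i):(k,i)\in\mathcal J\}$.

(a) Let $s=N^{-1/880}$, so that the error in Theorem 1 is $Bs^4$. Let $r_0=\min(d,\lfloor s^{-2}\rfloor)$.

For a Borel set $A\subset\mathbb R^{r_0}$, let $A^s$ be its $s$-neighborhood in the sup norm. Convolving $1_{A^s}$ with a product mollifier at scale $s$ gives a $(Cr_0/s)$-smooth function between $1_A$ and $1_{A^{2s}}$. Theorem 1 yields
$$\mathbb P\big((x_r)_{r\le r_0}\in A\big)\le\mathbb P\big((z_r)_{r\le r_0}\in A^{2s}\big)+Cs.$$
By Strassen's theorem there is a coupling in which $\max_{r\le r_0}|x_r-z_r|\le Cs$ with probability at least $1-Cs$. Extend it to the full vectors using their conditional laws.

If $d>r_0$, let $r>r_0$ and $h=sL$. For $y\ge0$ we have $\mathbb P(\chi_1^2>y+h)\le e^{-h/2}\mathbb P(\chi_1^2>y)$. So the number of the $z$'s above $\theta_r+h$ is binomial with mean at most $re^{-h/2}$. If $\theta_r\ge h$, the number above $\theta_r-h$ is binomial with mean at least $re^{h/2}$. Chernoff's bound gives
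$$\mathbb P(|z_r-\theta_r|>h)\le2e^{-crh^2}\le2e^{-cL^2}.$$

Let $\mathcal T(y)$ be the smoothed maximum $T_1$, with $\tau=s$, of the numbers $\pm(y_r-\theta_r)$ for $r>r_0$. It is within $3h$ of $\max_{r>r_0}|y_r-\theta_r|$. Theorem 1, applied to the $(C/s)$-smooth function $1-\chi(\mathcal T/(4h))$, gives
$$\mathbb P\Big(\max_{r>r_0}|x_r-\theta_r|\ge11h\Big)\le Cs^3.$$
Thus $\max_r|x_r-z_r|\le12sL$ with probability at least $1-Cs$. This proves (a).

(b) The corresponding limits for independent $\chi_1^2$ variables are classical, and (a) transfers them. For the displayed formula take $\mathcal J=[N]^2$ and note that $b_{N^2}=4\log N-\log\log N-\log2\pi$.

(c) The classical central limit theorem for intermediate order statistics states that $\frac{\sqrt r}2(z_r-\theta_r)$ converges to a standard Gaussian; see also [BBS, §1.3]. Let $f$ be smooth and compactly supported with $|f|\le1$. The function $y\mapsto f(\frac{\sqrt r}2(y_r-\theta_r))$ is $C\sqrt r$-smooth. The error in Theorem 1 is then $C\sqrt r\,N^{-1/220}=o(1)$. ∎
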